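# A four-term formula for the Gromov–Witten theory of weighted blowups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Du and Wang proved that the descendant Gromov–Witten theory of a weighted blowup of a symplectic orbifold is determined by the theories of the orbifold, the centre and the exceptional divisor. We give a short proof. We apply the degeneration formula to four spaces, and the relative invariants cancel. What remains is a closed formula involving only absolute invariants.

## 1. Introduction

Let $(X,\omega)$ be a compact symplectic orbifold and $S$ a compact symplectic suborbifold. A choice of blowup weights splits the normal bundle as $N=\bigoplus_{a\ge1}N_a$, where $N_a$ has weight $a$. Let $\tilde X$ be the weighted blowup and $D$ its exceptional divisor.

**Theorem 1** (Chen–Du–Wang [CDW, Theorem 1.5]). *The descendant orbifold Gromov–Witten theory of $\tilde X$, in all genera, can be uniquely and effectively reconstructed from the descendant theories of $X$, $S$ and $D$, the restriction map $H^*_{\rm CR}(X)\to H^*_{\rm CR}(S)$, and $c_1(\mathcal O_D(-1))$.*

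As in [CDW], a theory comes with its state space (sectors, cup product, Poincaré pairing) and its symplectic class. Also as there, $D$ is given as a weighted projective bundle over $S$. Thus we know the weights of the local groups on the $N_a$, the resulting labelling of the sectors of $D$, and the pullback $H^*_{\rm CR}(S)\to H^*_{\rm CR}(D)$.

**Previous results.** For manifolds, Maulik–Pandharipande [MP] reconstructed relative invariants from absolute ones, and Hu–Li–Ruan [HLR] proved a blowup correspondence. Chen–Du–Hu [CDH] extended that correspondence to weighted blowups of orbifolds. Tseng–You [TY] treated root stacks along a divisor that is a manifold. For ordinary blowups of smooth projective varieties, Fan [F] combined [HLR] with a theorem on projective bundles to remove $D$ from the input. For such varieties there are also formulas in genus zero [I] and under positivity conditions [LY].

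To my knowledge, [CDW] contains the only proof of Theorem 1. It determines every relative invariant that occurs in the degeneration formula. This requires:

- the fibre-class invariants of orbifold $\mathbb P^1$-bundles in all genera, obtained from double ramification cycles;
- relative localization and rubber calculus;
- three recursions over a seven-step partial order;
- the correspondence theorem of [CDH].

**What is new.** The proof below uses none of these. Let $P$ be the weighted projective completion of $N$, and $\tilde P$ its weighted blowup along $S$. We arrange absolute invariants into a scalar $Z_{\tilde X}$, a row $Z_X$, a finite square matrix $Z_P$ and a column $Z_{\tilde P}$. Theorem 4 states that, to any prescribed order,
$$Z_{\tilde X}=Z_X\,Z_P^{-1}\,Z_{\tilde P}.$$
The reason is that the degeneration formula factors the four terms as $AC'$, $AC$, $A'C$ and $A'C'$. We need only know that $A'$ and $C$ are invertible, and this follows from one genus-zero Euler class computation (§3). Ordinary localization then computes $Z_P$ and $Z_{\tilde P}$ (§5). The intermediate theorems of [CDW] on relative invariants are bypassed, and we do not reprove them.

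**Sources of ideas.** A scalar version of this cancellation appears in work of Levine–Pandharipande [LP] and Tzeng [Tz]. Trading relative conditions for descendants goes back to [OP, MP, HLR]. The preprint [O] uses descendants on caps to transport Virasoro constraints through degenerations and blowups of projective manifolds. Imposing tangency through jets follows Gathmann [G].

## 2. Preliminaries

Cohomology and curve classes have rational coefficients; see the final remark for integral classes. We write $IM$ for the inertia orbifold, so $H^*_{\rm CR}(M)=H^*(IM)$. Products are ordinary cup products on $IM$. An *insertion* is an element of $H^*(IM)[\psi]$, where $\psi$ is the cotangent class of the coarse curve. Markings are labelled, and their gerbes are not trivialized.

Brackets $\langle\cdots\rangle$ denote generating series of *disconnected* invariants, obtained by exponentiating the connected ones. A connected component of genus $g$ with $n$ markings, interior or relative, has weight $u^{2g-2+n}$. Stable constant components have positive exponent, and a given curve class allows only boundedly many nonconstant components. So a fixed class and fixed insertions give an element of $\mathbb Q((u))$.

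### 2.1. Weighted projective bundles

Let $V=\bigoplus_{a\ge1}V_a$ be a complex vector bundle on a compact symplectic orbifold $B$. Write $\zeta\cdot v=(\zeta^av_a)_a$ for $\zeta\in\mathbb C^*$, and put
$$D(V)=[(V\setminus0)/\mathbb C^*],\qquad P(V)=D(V\oplus\mathbb C)=V\sqcup D(V),$$
where $\mathbb C$ has weight $1$. Let $\iota:B\to P(V)$ be the zero section and $H=c_1(\mathcal O(1))$. On $P(V)$, the class $H$ is dual to $D(V)$.

We give $P(V)$ the almost complex structure induced by a tame one on $B$ and by unitary connections on the $V_a$. It is $\mathbb C^*$-invariant and standard on fibres, and the projection to $B$ is holomorphic.

A point of $IB$ is a pair $(b,h)$, with $h$ in the local group at $b$. For $t\in\mathbb Q$, define a graded bundle on $IB$ by
$$V^t_{(b,h)}=\{v\in V_b:\ hv=e^{2\pi it}\cdot v\}.$$
It depends only on $t$ modulo $\mathbb Z$, and it is zero outside a discrete set of $t$. Put $D^t=D(V^t)$. Then $ID(V)=\bigsqcup_{t\in\mathbb Q/\mathbb Z}D^t$, and Leray–Hirsch gives
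$$H^*(D^t)=H^*(IB)[H]/(p_t(H)),\qquad p_t(x)=\prod_a\prod_\rho(ax+\rho). \tag{1}$$
Here $\rho$ runs over the Chern roots of $V^t_a$.

A relative marking of $(P(V),D(V))$ with contact order $t$ evaluates in $D^{-t}$. We identify $D^{-t}$ with $D^t$ by inverting group elements.

**Orbit curves.** Let $t>0$ and $0\ne v\in V^t$. The multivalued map $z\mapsto z^t\cdot v$ has monodromy $h$, so it defines a map to $P(V)$ from an orbifold sphere marked at $0$ and $\infty$. Its contact order at $\infty$ is $t$, because $[z^t\cdot v:1]=[v:z^{-t}]$. Let $O_t$ be the moduli space of these *orbit curves*.

Both $O_t$ and $D^t$ are quotients of $V^t\setminus0$ by the flow $v\mapsto e^{2\pi i\tau}\cdot v$, $\tau\in\mathbb C$. The period is $t$ for $O_t$ (one turn of $z$) and $1$ for $D^t$. So they have the same coarse space, and
$$[O_t]=\tfrac1t[D^t],\qquad t\psi_0=H, \tag{2}$$
where $\psi_0$ is the cotangent class at $0$.

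### 2.2. Three standard theorems

**(A) Degeneration** [CLSZ, AF]. Suppose a symplectic cut degenerates $M$ to $M_-\cup_DM_+$.

A *weighted partition* $\eta$ is a multiset of pairs $(t,\theta)$. Here $t>0$ is a contact order, and $\theta$ belongs to a fixed homogeneous basis for the cohomology of the corresponding sectors of $D$. A pair with odd $\theta$ occurs at most once. The *size* $|\eta|$ is the sum of the contact orders. Only finitely many $\eta$ have size below a given bound.

If the insertions $\Gamma$ are pulled back from $M_-\cup_DM_+$, and curve classes are recorded in $H_2(M_-\cup_DM_+)$, then
$$\langle\Gamma\rangle^M=\sum_{\Gamma=\Gamma_-\sqcup\Gamma_+}\ \sum_\eta\pm z_\eta\,\langle\Gamma_-\mid\eta\rangle^{M_-,D}\,\langle\eta^\vee\mid\Gamma_+\rangle^{M_+,D}.$$
The partition $\eta^\vee$ uses the dual basis, $z_\eta\in\mathbb Q^\times$ depends only on $\eta$, and $\pm$ is the Koszul sign of the splitting of $\Gamma$.

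**(B) Virtual localization** [GP, CL, L]. For a circle action on the target, an equivariant integral over a space of stable maps is a sum over the fixed loci. Each locus contributes the integral of the restricted class divided by the Euler class of its virtual normal bundle.

**(C) Quantum Riemann–Roch** [Ts]. For a bundle $E$ on $M$, put
$$\Phi_k(E)=\sum_{0\le\phi<1}\sum_\rho\psi^{k+1}\,\mathrm{Ber}_{k+1}(\phi+\rho/\psi)\in H^*(IM)[\psi].$$
Here $\mathrm{Ber}_{k+1}$ is the Bernoulli polynomial, and $\rho$ runs over the Chern roots of the $e^{2\pi i\phi}$-eigenbundle of $E$ on $IM$. Let $E^0$ be the eigenbundle with $\phi=0$.

Let $\pi$ and $f$ be the universal curve and map. An explicit recursion reduces descendant integrals with extra factors $\mathrm{ch}_k(R\pi_*f^*E)$ to descendant invariants of $M$. Each such factor enters linearly, through $\Phi_k(E)$ and $\mathrm{ch}_k(E^0)$ only.

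The references for (B) and (C) are written for algebraic stacks or symplectic manifolds. All three theorems are used for symplectic orbifolds in [CDW], and we use them in that same generality. Otherwise we need only deformation invariance, Gromov compactness, and the fact that the virtual class is the fundamental class on the unobstructed locus.

## 3. The cap matrix is invertible

This section concerns *fibre classes* of the pair $(P(V),D(V))$, that is, classes that project to zero in $B$.

Using (1), choose a basis of $H^*(D^t)$ consisting of classes $\theta=\alpha H^j$, where $\alpha$ lives on one component of $IB$ and $0\le j<\operatorname{rk}V^t$. For $t>0$, define the insertion
$$\sigma(t,\theta)=\iota_*\Big(\alpha\,(t\psi)^j\prod_{0<s<t}p_s(s\psi)\Big). \tag{3}$$
The product is finite, since $p_s=1$ where $V^s=0$. The map $\iota_*$ acts on the coefficients of the powers of $\psi$. So (3) makes sense in any orbifold that contains $B$ with normal bundle $V$.

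For a weighted partition $\mu$, let $\sigma(\mu)$ be the list of insertions (3), one for each part.

**Lemma 2.** *Consider the connected genus-zero fibre-class invariant with one interior marking, carrying $\sigma(t,\theta)$, and one relative marking, carrying $(t',\theta')$. It is $0$ if $t'<t$, and it is $\frac1t\int_{D^t}\theta'\theta$ if $t'=t$.*

*Proof.* The insertion is supported in the open set of relative maps $f$ that send the interior marking into $V$. We first describe these maps.

Each nonconstant curve in a fibre has positive $H$-degree. For an irreducible component in a rubber level, the outer contact order minus the inner one is the $H$-degree of its projection to $D(V)$, which is nonnegative. Hence from any point lying on one of the divisors we can follow components outwards, level by level, to the relative marking.

Let $\Sigma$ be the connected component, within the part of the curve at level zero, that contains the interior marking. It meets $D(V)$ exactly once, since two outward paths would close a loop in a genus-zero curve. Therefore $\Sigma$ has exactly one nonconstant irreducible component, and by stability it has no constant one.

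So $\Sigma$ is a sphere. Put the marking at $z=0$ and the point on $D(V)$ at $z=\infty$. Then
$$f|_\Sigma(z)=\sum_{0\le s\le t''}z^s\cdot v_s,\qquad v_s\in V^s,\quad v_{t''}\ne0, \tag{4}$$
where $t''\le t'$ is the $H$-degree of $\Sigma$.

The class $\mathrm{ev}^*\iota_*1$ is the pullback by $v_0$ of the Thom class of $V^0$. The Taylor coefficients $(v_s)_{0<s<t}$ form a section of a jet bundle. That bundle is filtered with graded pieces $V^s_a\otimes\mathbb L^{as}$, where $\mathbb L$ is the cotangent line at the marking; fractional powers are taken using the orbifold cotangent line. Its Euler class is therefore $\prod_{0<s<t}p_s(s\psi)$. Thus (3) is $\alpha(t\psi)^j$ times the localized Euler class of the equations
$$v_s=0\qquad(0\le s<t). \tag{5}$$

These equations force $t''\ge t$. They have no solution if $t'<t$, which proves the first claim.

If $t'=t$, a solution restricts to an orbit curve on $\Sigma$, and all other components have $H$-degree zero. Then level zero is just $\Sigma$. A first rubber level would have one inner contact point and, by the loop argument, one outer contact point. It would be a single totally ramified cover of a fibre, which is unstable. So the solution set of (5) is $O_t$.

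Finally, the maps (4) with unexpanded target are unobstructed. The bundle $T_{P(V)}(-\log D(V))$ is an extension of $TB$ by $\bigoplus_aV_a\otimes\mathcal O(a)$, so its pullback is filtered by line bundles of degree $\ge0$. On a sphere with at most two orbifold points, such a line bundle has desingularization of degree $>-2$, and hence $H^1=0$.

Near $O_t$, the moduli space is therefore the smooth space of expressions (4) with $t''=t$, modulo rescaling of $z$. The equations (5) are visibly transverse there. The invariant is $\int_{O_t}\theta'\alpha(t\psi_0)^j$, and (2) finishes the proof. ∎

**Lemma 3.** *Let $F(\eta,\mu)\in\mathbb Q((u))$ be the fibre-class part of $\langle\eta\mid\sigma(\mu)\rangle^{P(V),D(V)}$. For every $d\ge0$, the matrix $(F(\eta,\mu))_{|\eta|,|\mu|\le d}$ is invertible.*

*Proof.* Let $F^\circ$ count only those curves in which every connected component has an interior marking. Separating off the other components gives
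$$F(\eta,\mu)=\sum_{\eta'\subset\eta}\pm F(\eta\setminus\eta',\emptyset)\,F^\circ(\eta',\mu).$$
So $F=UF^\circ$, where $U$ is triangular with diagonal entries $F(\emptyset,\emptyset)=1+O(u)$. It suffices to invert $F^\circ$.

A component counted by $F^\circ$ either is constant and stable, or has both an interior and a relative marking. Its exponent $2g-2+n$ is therefore nonnegative. It is zero only in genus zero with one marking of each kind.

Hence $F^\circ$ has entries in $\mathbb Q[[u]]$. At $u=0$, the entry $F^\circ(\eta,\mu)$ is a signed sum, over bijections between the parts of $\eta$ and $\mu$, of products of the invariants in Lemma 2.

This sum vanishes if $|\eta|<|\mu|$. If $|\eta|=|\mu|$, only bijections that preserve contact orders contribute. They give the pairing on the graded-symmetric algebra of $\bigoplus_{t>0}H^*(D^t)$ induced by the perfect pairings $\frac1t\int_{D^t}$, and this pairing is perfect. So $F^\circ|_{u=0}$ is block triangular with invertible diagonal blocks. ∎

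## 4. The formula

Let $P=P(N)$, and let $\tilde P$ be its weighted blowup along $S$. Write $D_0$ for the exceptional divisor in $\tilde X$ or $\tilde P$, and $D_\infty$ for the divisor at infinity in $P$ or $\tilde P$. Both are copies of $D=D(N)$, with normal bundles $\mathcal O(-1)$ and $\mathcal O(1)$ respectively.

The space $\tilde P$ is a $\mathbb P^1$-bundle over $D$ with two descriptions. It is $P(\mathcal O(-1))$ with zero section $D_0$, and it is $P(\mathcal O(1))$ with zero section $D_\infty$. The class $[D_\infty]-[D_0]$ is the pullback of $H$ from $D$.

Fix a small blowup size $\varepsilon>0$. The symplectic classes of $\tilde X$ and $D$ are then $[\omega]-\varepsilon[D_0]$ and $[\omega]+\varepsilon H$. All our spaces map to $X$, and we write $\bar\beta\in H_2(X)$ for the image of a class $\beta$.

**Insertions.** Choose homogeneous insertions $\gamma_1,\dots,\gamma_l$ on $X$. Choose also homogeneous insertions $\delta_{l+1},\dots,\delta_n$ pushed forward from $ID_0$; these make sense on both $\tilde X$ and $\tilde P$. Put
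$$\gamma=\sum w_i\gamma_i,\qquad\delta=\sum w_i\delta_i.$$
The $w_i$ are supercommuting variables with $w_i^2=0$, of the parities that make $\gamma$ and $\delta$ even. We pull $\gamma$ back to every space. The symbol $e^\gamma$ means the sum over $k$ of $k$ markings carrying $\gamma$, divided by $k!$.

**Coefficients.** Give the monomial $q^{\bar\beta}y^k$, $k\in\mathbb Q$, the *energy* $\omega(\bar\beta)+\varepsilon k$. Let $\Lambda$ be the ring of formal sums of such monomials, with coefficients in $\mathbb Q((u))[w_1,\dots,w_n]$, that have finitely many terms below any given energy. Let $\Lambda_0$ be the subring of sums whose terms all have energy $\ge0$.

By the geometric series, a square matrix over $\Lambda_0$ is invertible if its energy-zero part is invertible at $w=0$.

**The four series.** Fix $d\ge0$ and $m\in\mathbb Q$. Weight each curve class $\beta$ by $q^{\bar\beta}$. A subscript $y$ adds the weight $y^{\beta\cdot D_\infty}$. A subscript $m$ restricts the sum to classes with $\beta\cdot D_0=m$. (If $D_0$ is disconnected, prescribe one such number for each component.) Define
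$$
\begin{aligned}
Z_{\tilde X}&=\langle e^\gamma e^\delta\rangle^{\tilde X}_m, &
Z_X(\mu)&=\langle e^\gamma\sigma(\mu)\rangle^X,\\
Z_{\tilde P}(\nu)&=\langle\sigma_\infty(\nu)\,e^\gamma e^\delta\rangle^{\tilde P}_{y,m},\qquad &
Z_P(\nu,\mu)&=\langle\sigma_\infty(\nu)\,e^\gamma\sigma(\mu)\rangle^P_y .
\end{aligned}
$$
Here $\sigma$ is (3) for the bundle $N\to S$, and $\sigma_\infty$ is (3) for the bundle $\mathcal O(1)\to D_\infty$. The indices $\mu$ and $\nu$ run over weighted partitions of size $\le d$. In both cases the parts of contact order $t$ are labelled by a basis of $H^*(D^t)\cong H^*(D^{-t})$, so $Z_P$ is square.

**Theorem 4.** *The matrix $Z_P$ is invertible over $\Lambda$, and*
$$Z_{\tilde X}\equiv Z_X\,Z_P^{-1}\,Z_{\tilde P}$$
*modulo terms of energy greater than $\varepsilon d$.*

*Proof.* Cut $X$ and $P$ along a weighted sphere bundle around $S$. Cut $\tilde X$ and $\tilde P$ along a circle bundle around $D_0$. Up to deformation, this gives
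$$
\begin{aligned}
\tilde X&\rightsquigarrow(\tilde X,D_0)\cup(\tilde P,D_\infty),\qquad & X&\rightsquigarrow(\tilde X,D_0)\cup(P,D_\infty),\\
\tilde P&\rightsquigarrow(\tilde P,D_0)\cup(\tilde P,D_\infty), & P&\rightsquigarrow(\tilde P,D_0)\cup(P,D_\infty).
\end{aligned}
$$
There are only two left pieces and two right pieces.

The insertions $\sigma_\infty$ and the weight $y$ belong to the left piece. The insertions $\sigma$ and $\delta$ and the condition $m$ belong to the right piece. Each singular space maps to $X$, so $e^\gamma$ and $q^{\bar\beta}$ split as products over the two pieces. Put
$$
\begin{aligned}
A(\eta)&=y^{-|\eta|}\langle e^\gamma\mid\eta\rangle^{\tilde X,D_0}, &
C(\eta,\mu)&=z_\eta\langle\eta^\vee\mid e^\gamma\sigma(\mu)\rangle^{P,D_\infty},\\
A'(\nu,\eta)&=y^{-|\eta|}\langle\sigma_\infty(\nu)\,e^\gamma\mid\eta\rangle^{\tilde P,D_0}_y,\qquad &
C'(\eta)&=z_\eta\langle\eta^\vee\mid e^\gamma e^\delta\rangle^{\tilde P,D_\infty}_m .
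\end{aligned}
$$

In $A$ and $A'$ we have $|\eta|=\beta\cdot D_0$. So the energy of each term is the area of a holomorphic curve:

- in $A$, of the curve in $\tilde X$;
- in $A'$, of its projection to $D$;
- in $C$ and $C'$, of its projection to $S$.

By Gromov compactness, all entries therefore lie in $\Lambda_0$.

Restrict to $|\eta|\le d$ and put $\Delta=\operatorname{diag}(y^{|\eta|})$. Write $\equiv$ for equality modulo terms of energy $>\varepsilon d$. The omitted $\eta$ contribute only such terms, so (A) gives
$$Z_{\tilde X}\equiv A\Delta C',\quad Z_X\equiv A\Delta C,\quad Z_{\tilde P}\equiv A'\Delta C',\quad Z_P\equiv A'\Delta C. \tag{6}$$

The energy-zero parts of $C$ and $A'$ count fibre classes. At $w=0$ they are the matrices of Lemma 3 for $V=N$ and $V=\mathcal O(1)$, up to transposition and change of basis. Hence $C$ and $A'$ are invertible over $\Lambda_0$.

It remains to control the truncation errors. By (6), there is a matrix $r\equiv0$ with
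$$Z_P=A'\Delta\,\big(C+\Delta^{-1}A'^{-1}r\big). \tag{7}$$
The last factor is $C$ plus terms of positive energy, so it is invertible over $\Lambda_0$. Thus $Z_P$ is invertible, and all terms of $Z_P^{-1}$ have energy $\ge-\varepsilon d$.

Put $\mathbf a=AA'^{-1}$ and $\mathbf c=C^{-1}C'$, which have entries in $\Lambda_0$. By (6),
$$Z_X=\mathbf aZ_P+r_1,\qquad Z_{\tilde P}=Z_P\mathbf c+r_2,\qquad Z_{\tilde X}\equiv\mathbf aZ_P\mathbf c,$$
with $r_1\equiv0$ and $r_2\equiv0$. Therefore
$$Z_XZ_P^{-1}Z_{\tilde P}=\mathbf aZ_P\mathbf c+r_1\mathbf c+\mathbf ar_2+r_1Z_P^{-1}r_2\equiv Z_{\tilde X}.\qquad∎$$

## 5. Proof of Theorem 1

The next lemma is the usual localization computation; compare [F, §4] and [CDW, §4.4]. We give the factors explicitly to show which data they use.

**Lemma 5.** *Consider absolute invariants of $P(V)$ whose insertions are pulled back from $IB$, or pushed forward from $IB$ or $ID(V)$. They are effectively determined by the theories of $B$ and $D(V)$, the ranks of the $V^t_a$, the pullbacks $H^*(IB)\to H^*(D^t)$, and the class $H$ on $D(V)$.*

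*Proof.* These data determine each $p_t$. By (1), it is the unique relation of degree $\operatorname{rk}V^t$ satisfied by $H$ with leading coefficient $\prod_aa^{\operatorname{rk}V^t_a}$.

Let the circle act by $v\mapsto\zeta\cdot v$, with equivariant parameter $\lambda$. The fixed loci are $B$ and $D(V)$. Their normal bundles $\mathcal N$ are $V$, with weight $a\lambda$ on $V_a$, and $\mathcal O(1)$, with weight $-\lambda$.

On inertia orbifolds, the normal bundle is the monodromy-invariant part $\mathcal N^0$. Its Euler class is $p_0(\lambda)$ on $IB$, is $H-\lambda$ on $D^0$, and is $1$ on the other $D^t$. So our insertions have canonical equivariant lifts with known restrictions to the fixed loci.

A fixed stable map consists of stable maps to $B$ or $D(V)$ (vertices) and orbit curves (edges), joined at nodes. By (B), the invariant is a finite sum over such graphs. Each graph contributes an integral over the product of its vertex moduli spaces and edge spaces $O_t$, divided by the order of its automorphism group. The integrand is the product of the insertions and the following factors.

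* A vertex contributes $1/e(R\pi_*f^*\mathcal N)$.
* An edge has equivariant cotangent classes $\psi_0=(H-\lambda)/t$ at $0$ and $-\psi_0$ at $\infty$. It contributes the inverse of
$$\prod_{0\le s<t}p_s(\lambda+s\psi_0)\ \prod_{k=1}^{\lfloor t\rfloor}k\psi_0 .$$
Indeed, $H^1=0$ as in Lemma 2. By the Euler sequence, the moving deformations are the monomials $z^s\cdot v_s$ with $s<t$ in the $V$-coordinate, and $z^k$ with $1\le k\le t$ in the $\mathbb C$-coordinate.
* A node whose branches have cotangent classes $\psi,\psi'$ contributes $e(\mathcal N^0)/(-\psi-\psi')$, times the diagonal class for the orbifold Poincaré pairing of its fixed locus.
* An end of an edge that is neither a node nor a marking is untwisted, and contributes minus its cotangent class.

By (2), the edge integrals are classical integrals on $D^t$. At vertices over $D(V)$, (C) applies directly, since $\mathcal O(1)$ is a line bundle with known Chern class and known weights.

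At a vertex over $B$, the factor is
$$\prod_a(a\lambda)^{-r_a}\cdot\exp\Big(\sum_{k\ge1}\frac{(k-1)!}{(-\lambda)^k}\sum_aa^{-k}\,\mathrm{ch}_k(R\pi_*f^*V_a)\Big),\qquad r_a=\operatorname{rk}R\pi_*f^*V_a .$$
We check that applying (C) to it requires only the $p_t$. The multiplication formula
$$a^{-k}\,\mathrm{Ber}_{k+1}(ax)=\sum_{i=0}^{a-1}\mathrm{Ber}_{k+1}(x+i/a)$$
gives
$$\sum_aa^{-k}\Phi_k(V_a)=\sum_{0\le t<1}\sum_\xi\psi^{k+1}\,\mathrm{Ber}_{k+1}(t+\xi/\psi),$$
where $\xi=\rho/a$ runs over the negatives of the formal roots of $p_t$. Likewise $\sum_aa^{-k}\mathrm{ch}_k(V_a^0)=\sum_\xi\xi^k/k!$, with $t=0$. These are symmetric functions of the roots, so they are known.

Finally, orbifold Riemann–Roch gives $r_a$ from $c_1(V_a)$ and the weights at the markings. On the untwisted sector, $V^{1/k}=\bigoplus_{k\mid a}V_a$. So the $p_{1/k}$ determine the $c_1(V_a)$, by descending induction on $a$. ∎

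*Proof of Theorem 1.* We first check that the insertions of §4 span $H^*(I\tilde X)$. On a sector contained in $ID_0$, every class is pushed forward from $ID_0$. The other sectors form the weighted blowup of $IX$ along $IS$, with exceptional divisor $D^0$. Let $i$ be the inclusion of this divisor.

Given a class $\alpha$ on this blowup, (1) lets us write $i^*\alpha=\alpha_0+H\theta$ with $\alpha_0\in H^*(IS)$. Then $\alpha+i_*\theta$ restricts to $\alpha_0$. By Mayer–Vietoris it is pulled back from $IX$, which proves the spanning claim. In degree two, the claim shows that $\beta\in H_2(\tilde X)$ is determined by $\bar\beta$ and $\beta\cdot D_0$.

Now fix $\beta$. Take $m=\beta\cdot D_0$, and take any $d\ge0$ with $\varepsilon d\ge\omega(\bar\beta)$. Up to a known sign, the coefficient of $w_1\cdots w_nq^{\bar\beta}$ in $Z_{\tilde X}$ is the series of disconnected invariants of class $\beta$, in all genera, with insertions $\gamma_1,\dots,\delta_n$. By Theorem 4, it equals the coefficient of $w_1\cdots w_nq^{\bar\beta}y^0$ in $Z_XZ_P^{-1}Z_{\tilde P}$.

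Each factor is computed from the given data.

- The entries of $Z_X$ are invariants of $X$. The insertions $\sigma(\mu)$ use only the $p_t$ and $\iota_*$, which is the adjoint of the restriction map.
- The entries of $Z_P$ and $Z_{\tilde P}$ are given by Lemma 5, for $N\to S$ and $\mathcal O(1)\to D$. The restriction map supplies the pullback of $\gamma$ and, by duality, the classes $\bar\beta$.
- By (7), at $w=0$ the determinant of $Z_P$ is $\det\Delta$ times a series in $\Lambda_0$ whose energy-zero part is a nonzero element of $\mathbb Q((u))$. So Cramer's rule and the geometric series give each coefficient of $Z_P^{-1}$ in finitely many steps.

Taking a logarithm recovers the connected invariants. ∎

**Remark (integral classes).** The cohomological data in Theorem 1 do not see torsion in $H_2$. If the maps on integral $H_2$ are also given, one may take $\bar\beta\in H_2(|X|;\mathbb Z)$ throughout. The same proof then gives the invariants of $\tilde X$ indexed by this integral class and $\beta\cdot D_0$.

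## References

[AF] D. Abramovich, B. Fantechi, *Orbifold techniques in degeneration formulas*, Ann. Sc. Norm. Super. Pisa Cl. Sci. 16 (2016).

[CDH] B. Chen, C.-Y. Du, J. Hu, *Weighted-blowup correspondence of orbifold Gromov–Witten invariants and applications*, Math. Ann. 374 (2019).

[CDW] B. Chen, C.-Y. Du, R. Wang, *Orbifold Gromov–Witten theory of weighted blowups*, arXiv:2009.06144.

[CL] B. Chen, A.-M. Li, *Symplectic virtual localization of Gromov–Witten invariants*, arXiv:math/0610370.

[CLSZ] B. Chen, A.-M. Li, S. Sun, G. Zhao, *Relative orbifold Gromov–Witten theory and degeneration formula*, arXiv:1110.6803.

[F] H. Fan, *Chern classes and Gromov–Witten theory of projective bundles*, arXiv:1705.07421.

[G] A. Gathmann, *Absolute and relative Gromov–Witten invariants of very ample hypersurfaces*, Duke Math. J. 115 (2002).

[GP] T. Graber, R. Pandharipande, *Localization of virtual classes*, Invent. Math. 135 (1999).

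[HLR] J. Hu, T.-J. Li, Y. Ruan, *Birational cobordism invariance of uniruled symplectic manifolds*, Invent. Math. 172 (2008).

[I] H. Iritani, *Quantum cohomology of blowups*, arXiv:2307.13555.

[L] C.-C. M. Liu, *Localization in Gromov–Witten theory and orbifold Gromov–Witten theory*, Handbook of Moduli, Vol. II (2013).

[LP] M. Levine, R. Pandharipande, *Algebraic cobordism revisited*, Invent. Math. 176 (2009).

[LY] S. Lee, S. Yun, *Blow-up formulas of Gromov–Witten invariants and virtual cycles under positivity conditions*, arXiv:2609.14553.

[MP] D. Maulik, R. Pandharipande, *A topological view of Gromov–Witten theory*, Topology 45 (2006).

[O] OpenAI, *Virasoro constraints for projective complete intersections*, preprint (2026), github.com/openai/math.

[OP] A. Okounkov, R. Pandharipande, *Gromov–Witten theory, Hurwitz theory, and completed cycles*, Ann. of Math. 163 (2006).

[Ts] H.-H. Tseng, *Orbifold quantum Riemann–Roch, Lefschetz and Serre*, Geom. Topol. 14 (2010).

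[TY] H.-H. Tseng, F. You, *On orbifold Gromov–Witten theory in codimension one*, arXiv:1509.02624.

[Tz] Y.-J. Tzeng, *A proof of the Göttsche–Yau–Zaslow formula*, J. Differential Geom. 90 (2012).
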